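\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\newcommand{\proof}{{\bfseries Proof.\ }}
\newcommand{\QED}{\hfill$\Box$\par}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cP}{{\cal P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\CIO}{\text{CI}{\cal O}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\begin{center}
{\large\bf Theta Minors and Complete Intersection Toric Ideals of Oriented Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $D$ be an oriented graph with toric ideal $P_D$. Gitler, Reyes and Vega showed that theta-ring graphs are the graphs for which $P_D$ is a binomial complete intersection under every orientation. We settle the question for each orientation separately: $P_D$ is a complete intersection if and only if $D$ has no theta minor, an obstruction on five vertices. Equivalently, the edge subring of every connected convex subgraph of $D$ is Gorenstein. We deduce this from a more general theorem: a compressed affine semigroup is a complete intersection if and only if neither the triangular prism nor the cube is one of its minors. Finally, we prove that a graph is a theta-ring graph as soon as all its acyclic orientations give Gorenstein rings, or all give set-theoretic complete intersections.
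\end{abstract}

\section{Introduction}

Let $k$ be a field and let $D=G_{\cal O}$ be an orientation of a graph $G$ with vertices $x_1,\dots,x_n$, with $q$ edges and with $r$ connected components. An edge $e=(x_i,x_j)$ determines the vector $v_e=\epsilon_j-\epsilon_i\in\mathbb Z^n$, where $\epsilon_1,\dots,\epsilon_n$ is the standard basis. These vectors generate a semigroup $S_D$, whose semigroup ring $k[D]$ is the {\it edge subring\/} of $D$. The {\it toric ideal\/} $P_D$ is the kernel of the map $k[t_e: e\in E(D)]\to k[D]$, $t_e\mapsto x^{v_e}$. It has height $q-n+r$. We call it a {\it (binomial) complete intersection\/} when that many polynomials (binomials) generate it, and a {\it set-theoretic complete intersection\/} when that many polynomials generate it up to radical.

Gitler, Reyes and Vega \cite{GRVega} call $G$ a $\CIO$ graph if all its orientations give binomial complete intersections. Their main theorem identifies these graphs with the {\it theta-ring graphs}, that is, the graphs built by clique-sums from cycles and complete graphs. This class is also known as the class of universally signable graphs \cite{CCKV}. The theorem does not say which orientations of the remaining graphs give complete intersections, although every graph has one that does \cite{Ring}.

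For a single orientation, the answer is known for bipartite graphs oriented from one side to the other \cite{Ring}, and Hasse diagrams of strongly planar posets are known to give complete intersections \cite{BFLR}. Csar \cite{Csar} lists the characterization for posets among his open problems. There are also general recursive criteria: gluing for positive affine semigroups \cite{FMS}, Nakajima's classification for normal ones \cite{Nakajima}, and a reduction to the positive case \cite{CTV}. These do not identify the obstructions. The closest results that do are those of Jo\'o \cite{Joo}, with two forbidden quivers for the rings generated by the directed cycles of a quiver, and of F\'eray and Reiner \cite{FR}, with three forbidden posets for rings of $P$-partitions. Both concern special classes of compressed semigroups, different from the semigroups $S_D$.

In Section \ref{Comp} we introduce compressed semigroups and their minors. This class contains the positive semigroups defined by totally unimodular matrices and the semigroups of compressed polytopes \cite{Sullivant}. In Section \ref{Forb} we prove our main result, Theorem \ref{main}: the triangular prism and the cube are the only forbidden minors for complete intersections in the whole class.

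In Section \ref{Orient} we return to graphs. Theorem \ref{single} gives, for every oriented graph $D$,
\[
\begin{array}{c}P_D\mbox{ is a (binomial)}\\ \mbox{complete intersection}\end{array}
\Leftrightarrow
\begin{array}{c}D\mbox{ has no}\\ \mbox{theta minor}\end{array}
\Leftrightarrow
\begin{array}{c}k[D[W]]\mbox{ is Gorenstein for}\\ \mbox{all connected convex }W.\end{array}
\]
It also gives a test that runs in polynomial time. In Section \ref{All} we consider all orientations at once. Theorem \ref{allorient} shows that in the theorem of \cite{GRVega} the binomial complete intersection property can be weakened to the Gorenstein property or to the set-theoretic complete intersection property.

We do not treat normal semigroups that are not compressed; see Remark \ref{limits}. For background on affine semigroups and commutative algebra the reader may consult \cite{BG,BH}.

\section{Toric ideals of compressed semigroups}\label{Comp}

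Let $M$ be a lattice of rank $d$, let $\sigma\subset M\otimes\mathbb R$ be a pointed rational cone of dimension $d$, and let $S=\sigma\cap M$. In this section we attach a connected graph to each facet of $\sigma$ and use it to describe the generators of a complete intersection.

A linear form is {\it positive\/} if it is nonzero and nonnegative on $S$. The {\it support forms\/} are the primitive integral positive forms that define the facets of $\sigma$, and $\cU$ denotes their set. Every positive form is a nonnegative combination of support forms. Support forms are {\it extremal}: if one of them is a sum of positive forms, then all the summands are multiples of it. We write $b\le b'$ when $b'-b\in S$, that is, when $u(b)\le u(b')$ for all $u\in\cU$.

\begin{Definition}\rm
A {\it $0/1$ system\/} for $S$ is a finite family $A$ of nonzero generators of $S$ such that $u(a)\in\{0,1\}$ for all $a\in A$ and $u\in\cU$. We call $S$ {\it compressed\/} if it has such a system. In that case its Hilbert basis, the set of its indecomposable elements, is a $0/1$ system.
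\end{Definition}

Let $I_A\subset k[t_a:a\in A]$ be the toric ideal of $A$, graded by $\deg t_a=a$, and let $\cG$ be a minimal generating set of $I_A$ consisting of binomials. Each $g\in\cG$ has the form $t^{g^+}-t^{g^-}$ with coprime nonconstant monomials. We denote its degree by $b_g$ and put $z_g=g^+-g^-$. The vectors $z_g$ span the space $L\subset\mathbb R^A$ of linear relations among the elements of $A$. So we identify linear forms with the functions on $A$ that are orthogonal to every $z_g$. The indicator function of $T\subset A$ is written $\one_T$.

The number
\[
\kappa(S)=|\cG|-|A|+d
\]
is the dimension of the space of linear relations among the $z_g$. It does not depend on $A$, since a redundant generator of $S$ adds one variable and one minimal binomial. We call $S$ a {\it complete intersection\/} if $\kappa(S)=0$. This is the same as saying that all local rings of $k[S]$ are complete intersections.

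\begin{Definition}\rm
For a face $F$ of $\sigma$, let $S_F=S\cap F$, and let $S/F$ be the image of $S$ in $M/(M\cap\mathbb RF)$. A {\it minor\/} of $S$ is a semigroup $S_{F'}/F$, where $F\subset F'$ are faces. It is {\it proper\/} if its rank is less than $d$.
\end{Definition}

The semigroup $S/F$ is again the set of lattice points of a pointed cone. Its support forms are the $u\in\cU$ that vanish on $F$. Every minor is reached by passing to a face and then dividing repeatedly by extreme rays. We write $S/a$ for the quotient by the extreme ray through $a$. The next lemma collects standard facts; for the statement on faces see also \cite{KMT}.

\begin{Lemma}\label{minors}
Let $S$ be compressed and let $A$ be a $0/1$ system.
\begin{description}
\item{\rm (a)} For a face $F$, the set $\cG_F=\{g\in\cG: b_g\in F\}$ minimally generates $I_{A\cap F}$.
\item{\rm (b)} If $A$ is the Hilbert basis, then every $a\in A$ spans an extreme ray. The image of $A\setminus\{a\}$ is a $0/1$ system for $S/a$, and its toric ideal is obtained from $I_A$ by setting $t_a=1$.
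\item{\rm (c)} Minors of $S$ are compressed. If $S$ is a complete intersection, so are its minors.
\end{description}
\end{Lemma}
\proof
(a) A monomial whose degree lies in $F$ involves only variables from $A\cap F$.

(b) Take $a'\in A$ on an extreme ray of the smallest face containing $a$. Then $u(a)=0$ implies $u(a')=0$. Hence $a'\le a$, and so $a'=a$. Forgetting the coordinate $a$ is an isomorphism between the lattices of relations for $S$ and for $S/a$. Thus every binomial relation of $S/a$ lifts to $I_A$ after one of its terms is multiplied by a power of $t_a$.

(c) Each facet of a face $F$ is cut out by some $u\in\cU$. Its restriction takes the value $1$ on $A\cap F$, so it is primitive, and $S_F$ is compressed. If the $z_g$ are independent, so are those with $g\in\cG_F$. For quotients use (b), and note that setting $t_a=1$ preserves the height.
\QED

For $u\in\cU$ put $A_u=\{a\in A:u(a)=1\}$. If $u(b_g)=1$, each monomial of $g$ contains exactly one variable from $A_u$. We regard $g$ as an edge joining these two variables, and obtain a loopless multigraph $\cH_u$ on $A_u$. This graph is modelled on the auxiliary graph used in \cite[Section 3]{GRVega} to delete a vertex.

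\begin{Lemma}\label{graph}
The graph $\cH_u$ is connected. If the semigroup of the facet $F=\sigma\cap\ker u$ is a complete intersection, then exactly $|A_u|-1+\kappa(S)$ members of $\cG$ satisfy $u(b_g)\ge1$.
\end{Lemma}
\proof
Let $a,a'\in A_u$. Since $S_F$ generates the group $M\cap\ker u$, there is a binomial $t_am-t_{a'}m'\in I_A$ with $m,m'$ monomials in the variables from $A\cap F$. We can pass from $t_am$ to $t_{a'}m'$ by steps that replace one monomial of a member of $\cG$ by the other. Each intermediate monomial contains exactly one variable from $A_u$. At each step this variable stays fixed or moves along an edge of $\cH_u$. This proves connectedness. For the count, subtract $|\cG_F|=|A|-|A_u|-(d-1)$ from $|\cG|=|A|-d+\kappa(S)$.
\QED

\begin{Corollary}\label{tree}
Suppose that $S$ is a complete intersection. Then for every $u\in\cU$ the graph $\cH_u$ is a tree, $u(b_g)\le1$ for all $g\in\cG$, and $w=\sum_{a\in A}a-\sum_{g\in\cG}b_g$ satisfies $u(w)=1$.
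\end{Corollary}
\proof
The connected graph $\cH_u$ needs all $|A_u|-1$ generators counted in Lemma \ref{graph}. Hence $u(w)=|A_u|-(|A_u|-1)$.
\QED

The next proposition can also be extracted from \cite{Nakajima}. We give a direct proof.

\begin{Proposition}\label{series}
Let $S$ be a compressed complete intersection with Hilbert basis $A$, and suppose $\cG\ne\emptyset$. Then there are distinct $a,a'\in A$ such that $\one_{\{a\}}-\one_{\{a'\}}$ is a linear form.
\end{Proposition}
\proof
Choose $u$ with $|A_u|$ maximum. As $\cG\ne\emptyset$, the tree $\cH_u$ has at least two vertices. Let $a$ be a leaf and let $g$ be its edge, say with $t_a\mid t^{g^+}$. Then $g$ is the only generator that involves $t_a$. The monomial $t^{g^+}$ is squarefree by Corollary \ref{tree}, and $a$ is indecomposable, so $t^{g^+}$ has another variable $t_{a'}$.

Choose $u'$ with $u'(a')=1$, and let $T$ be the vertex set of the component of $\cH_{u'}\setminus g$ containing $a'$. Both $\one_T$ and $\one_{\{a\}}$ have product $1$ with $z_g$ and product $0$ with the other $z_h$. Hence
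\[
\phi=u-\one_{\{a\}}+\one_T\qquad\mbox{and}\qquad \phi'=u'-\one_T+\one_{\{a\}}
\]
are integral positive forms. Their values at the interior point $w$ are positive integers with sum $2$. So $\phi(w)=1$, and $\phi$ is a convex combination of support forms. Summing over $A$ gives $|A_u|-1+|T|\le|A_u|$. Therefore $T=\{a'\}$, and $u-\phi$ is the required form.
\QED

\section{The forbidden minors}\label{Forb}

The semigroup of a lattice polytope $Q$ consists of the lattice points in the cone over $Q\times\{1\}$. Let $\Delta_i$ be the unimodular $i$-simplex. The {\it prism\/} and the {\it cube\/} are the semigroups of $\Delta_1\times\Delta_2$ and $\Delta_1\times\Delta_1\times\Delta_1$. Both are compressed, and neither is a complete intersection. Indeed, the ideal of the prism has height $2$ and is minimally generated by the three maximal minors of a generic $2\times3$ matrix. The ideal of the cube has height $4$ and contains nine independent quadrics.

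In this section we show that there are no other obstructions. In the next five lemmas, $S$ is compressed, $\kappa=\kappa(S)\ge1$, every proper minor of $S$ is a complete intersection, and $A$ is the Hilbert basis. Clearly $d\ge2$. So for each $a\in A$ there are support forms vanishing on $a$, and their common kernel is $\mathbb Ra$. We call $g\in\cG$ a {\it boundary generator\/} if $u(b_g)=0$ for some $u\in\cU$, and an {\it interior generator\/} otherwise.

\begin{Lemma}\label{key}
For each $a\in A$ there are $w_a\in M$ and $\cG_a\subset\cG$ such that $\{z_g:g\in\cG_a\}$ is a basis of $L$ and the following hold.
\begin{description}
\item{\rm (a)} If $u\in\cU$ and $u(a)=0$, then $u(w_a)=1$ and $u(b_g)\le1$ for all $g\in\cG_a$.
\item{\rm (b)} If $g\notin\cG_a$, then no positive form vanishes on both $a$ and $b_g$.
\end{description}
\end{Lemma}
\proof
Set $t_a=1$, and choose $\cG_a$ so that its image minimally generates the toric ideal of $S/a$. Since $S/a$ is a complete intersection, we get a basis of $L$, and Corollary \ref{tree} gives (a).

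Suppose that a positive form vanishes on $a$ and $b_g$. Then some facet $F$ contains both. By Lemma \ref{minors}(a), applied to $S/a$, the image of $\cG_a\cap\cG_F$ generates the toric ideal of $S_F/a$. That ideal has height $|A\cap F|-(d-1)$, which equals $|\cG_F|$ because $S_F$ is a complete intersection. Hence $\cG_F\subset\cG_a$, and in particular $g\in\cG_a$.
\QED

\begin{Lemma}\label{cube}
If $u(b_g)\ge2$ for some boundary generator $g$ and some $u\in\cU$, then $S$ is the cube.
\end{Lemma}
\proof
Put $b=b_g$ and choose $u'\in\cU$ with $u'(b)=0$. If $a\in A$ and $u(a)=0$, then $g\notin\cG_a$ by Lemma \ref{key}(a), and so $u'(a)=1$ by Lemma \ref{key}(b). Thus $A=X\sqcup Y\sqcup Z$, where $(u,u')$ takes the values $(1,0)$, $(0,1)$, $(1,1)$ on $X$, $Y$, $Z$ respectively. In particular,
\begin{equation}\label{zero}
u+u'\mbox{ is strictly positive on }S\setminus\{0\}.
\end{equation}
The sets $X$ and $Y$ span the facets of $u'$ and $u$.

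Let $\cV=\cU\setminus\{u,u'\}$ and $v\in\cV$. If $v(b)=0$, the argument above shows that $v=1$ on $Y$, so $v-u'$ is a multiple of $u$. If $v(b)\ge2$, it shows that $v=1$ on $X$, so $v-u$ is a multiple of $u'$. Both conclusions contradict extremality. Hence $v(b)=1$ for all $v\in\cV$.

Write $e\preceq e'$ if $v(e)\le v(e')$ for all $v\in\cV$. Let $x\in X$. The support forms of $S/x$ are $u'$ and the $v\in\cV$ with $v(x)=0$. On $w_x-b$ the first takes the value $1$ and the others vanish. So the image of $w_x-b$ lies in $S/x$. Writing it as a sum of generators, we find $e\in A$ with $u'(e)=1$ and $e\preceq x$. If $e\in Z$, then for any $y\in Y$ the element $x+y-e$ lies in $S$ and is killed by $u$ and $u'$. By (\ref{zero}) we would have $e=x+y$, which is impossible. Thus $e\in Y$.

Similarly, for $y\in Y$ the form $u$ is strictly positive on $b-w_y$, while the other support forms of $S/y$ vanish on it. The same reasoning gives $e\in X$ with $e\preceq y$.

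We therefore have $x'\preceq y\preceq x$ for some $x,x'\in X$ and $y\in Y$. Then $x'\le x$, so $x'=x$. Hence $\tau=y-x$ satisfies
\[
u(\tau)=-1,\qquad u'(\tau)=1,\qquad v(\tau)=0\quad(v\in\cV).
\]
It follows that $X+\tau$ and $Y-\tau$ lie in $S$, and (\ref{zero}) gives $Y=X+\tau$. If $e\in Z$, then $e-\tau\in S$ has $(u,u')=(2,0)$. So $e=x_1+(x_2+\tau)$ with $x_1,x_2\in X$, which is impossible. Thus $A=X\cup(X+\tau)$, and $S$ is the semigroup of $Q\times\Delta_1$, where $Q$ is the convex hull of $X$.

The only lattice points of $Q$ are its vertices, by (\ref{zero}) and Lemma \ref{minors}(b). Also, $Q$ is not a simplex, because $g$ is a relation among the elements of $X$. Hence $Q$ has a $2$-dimensional face $Q'$, and $Q'$ is a unimodular triangle or a unit square. The face $Q'\times\Delta_1$ gives the prism or the cube, so it cannot be proper. Therefore $Q=Q'$ is a square.
\QED

\begin{Lemma}\label{interior}
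If $S$ is not the cube, then there are no interior generators.
\end{Lemma}
\proof
Suppose that $b$ is the degree of an interior generator. Then $a\le b$ for every $a\in A$. Join two elements $a,a'\in A$ when $a+a'\le b$, and let $E_1,\dots,E_m$ be the components of the resulting graph. Each monomial of degree $b$ has all its variables in one component, and $b$ is a sum of elements of $E_i$ for each $i$.

We recall a standard argument (cf.\ \cite{CKT}). Let $\mathfrak m$ be the ideal of the variables. Two monomials of degree $b$ with a common variable are congruent modulo $\mathfrak mI_A$. Hence so are any two monomials of degree $b$ in the same component. Regard each generator of degree $b$ as an edge joining the components of its two monomials. Since $\cG$ is independent modulo $\mathfrak mI_A$, these edges form a forest on $\{1,\dots,m\}$. In particular $m\ge2$.

If $e$ and $e'$ lie in different components, some $u\in\cU$ has $u(e)+u(e')>u(b)\ge1$. Therefore
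\begin{equation}\label{tight}
\mbox{for each $e\in A$ there is $u\in\cU$ with }u(e)=u(b)=1.
\end{equation}
If $h$ is a boundary generator, Lemma \ref{cube} gives $b_h\le b$. As $b_h\ne b$, we have $b_h+e\le b$ for some $e\in A$. So all variables of $h$ lie in the component of $e$. For $z\in L$ put $\delta_i(z)=\sum_{e\in E_i}z(e)e$. Then $\delta_i(z_h)=0$ for each boundary generator $h$. For a generator $g$ of degree $b$, we have $\delta_i(z_g)=\pm b$ at the two ends of its edge and $\delta_i(z_g)=0$ elsewhere. In particular the boundary generators do not span $L$.

The statements so far hold for the degree of every interior generator. Now fix $a\in A$. The set $\cG_a$ must contain an interior generator, and from now on $b$ is its degree. By Lemma \ref{key}(a), $u(b)=1$ whenever $u(a)=0$. If $b'$ is the degree of another interior member of $\cG_a$, it follows that $b'-b=ca$ for some scalar $c$. Applying (\ref{tight}) with $e=a$ to $b$ and to $b'$ gives $c\ge0$ and $c\le0$. So $b'=b$.

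Since $\cG_a$ gives a basis of $L$, we conclude that $\delta_i(L)\subset\mathbb Rb$ for all $i$. Consequently, if $\phi$ and $\psi$ are linear forms with $\phi(b)=\psi(b)$, then the function $[\phi,\psi]_i$ that equals $\phi$ on $E_i$ and $\psi$ on $A\setminus E_i$ is a linear form. It has the same value at $b$.

We claim that $u(b)=1$ for all $u\in\cU$. We may assume $a\in E_1$. Put $\bar u=u/u(b)$ and choose $u_0\in\cU$ with $u_0(a)=0$. The positive form $[u_0,\bar u]_1$ vanishes on $a$ and equals $1$ on $b$. So it is a convex combination $\sum c_jv_j$, with all $c_j>0$, of support forms vanishing on $a$. Then $\bar u=\sum c_j[\bar u,v_j]_1$, and extremality gives $\bar u=[\bar u,v_1]_1$. Thus $\bar u$ is integral on $E_2$. But $u$ takes the value $1$ on some element of $E_2$, so $u(b)=1$, as claimed.

If $b'$ is the degree of any interior generator, we now have $b'-b\in S$. By (\ref{tight}) for $b'$, no $e\in A$ satisfies $e\le b'-b$. Hence $b'=b$.

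Finally, take a nontrivial relation $\sum\lambda_gz_g=0$. Applying the maps $\delta_i$, we see that the coefficients of the interior generators form a circulation on a forest, so they vanish. Restricting to a suitable $E_i$, we obtain a nontrivial relation among boundary generators with variables in $E_i$. Pick $e\notin E_i$. Some generator $h$ in this relation does not belong to $\cG_e$. Choose $u_1,u_2\in\cU$ with $u_1(b_h)=0$ and $u_2(e)=0$. The positive form $[u_1,u_2]_i$ vanishes on $b_h$ and on $e$, contrary to Lemma \ref{key}(b).
\QED

\begin{Lemma}\label{kappa}
If $S$ is not the cube, then $\kappa=1$.
\end{Lemma}
\proof
By Lemmas \ref{cube} and \ref{interior}, every $g\in\cG$ is a boundary generator and $u(b_g)\le1$ for all $u$. By Lemma \ref{graph}, each $\cH_u$ has $|A_u|-1+\kappa$ edges. So every support form takes the value $1-\kappa$ on $\sum a-\sum b_g$. If $\kappa\ge2$, we obtain $w\in M\otimes\mathbb Q$ with $u(w)=1$ for all $u\in\cU$.

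Let $g\notin\cG_a$. By Lemma \ref{key}(b), $u(b_g)=1$ whenever $u(a)=0$, so $w-b_g$ is a multiple of $a$. Evaluating a support form that vanishes on $b_g$ gives $w-b_g=a$. Hence the sets $\cG\setminus\cG_a$, each of size $\kappa$, are pairwise disjoint. Thus $\kappa|A|\le|A|-d+\kappa$, that is, $(\kappa-1)(|A|-1)\le1-d<0$. This is absurd.
\QED

\begin{Lemma}\label{prism}
If $S$ is not the cube, then $S$ is the prism.
\end{Lemma}
\proof
As before, every $g\in\cG$ is a boundary generator and $u(b_g)\le1$ for all $u$. So its monomials are squarefree. Each has at least two variables, because $A$ is the Hilbert basis.

By Lemma \ref{kappa} there is a nontrivial relation $\sum\lambda_gz_g=0$, unique up to a scalar. Let $\cG_0=\{g:\lambda_g\ne0\}$, and let $A_0\subset A$ be the set of variables that occur in $\cG_0$. For $a\in A$, the set $\cG\setminus\cG_a$ has a single element $g(a)$, and $g(a)\in\cG_0$.

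Each $\cH_u$ is connected and has as many edges as vertices, so it has a unique cycle. The generators in the facet of $u$ are independent, so $\cG_0$ contains an edge of $\cH_u$. Restricting the relation to the coordinates in $A_u$ shows that $\lambda$ is a nonzero circulation on $\cH_u$. Therefore the edges of the cycle are exactly the edges of $\cH_u$ that lie in $\cG_0$, and its vertex set is $A_u\cap A_0$. In particular, no positive form vanishes on $A_0$.

{\it First we prove that $A_0=A$.} Suppose $a\notin A_0$, and choose $u\in\cU$ vanishing on $b_{g(a)}$. Then $a\in A_u$ by Lemma \ref{key}(b). Let $h$ be the first edge of the path from $a$ to the cycle of $\cH_u$, say with $t_a\mid t^{h^+}$. Let $t_{a'}$ be another variable of $t^{h^+}$, and choose $u'\in\cU$ with $u'(a')=1$. Then $u'(a)=0$, since $u'(b_h)\le1$.

As $h\notin\cG_0$, it is a bridge of both $\cH_u$ and $\cH_{u'}$. Let $T\subset A_u$ and $T'\subset A_{u'}$ be the sets of vertices that it separates from the respective cycles. They are disjoint from $A_0$, and $a\in T\setminus T'$. The functions $\one_T$ and $\one_{T'}$ are orthogonal to $z_g$ for all $g\ne h$, while $\one_T\cdot z_h=1$ and $\one_{T'}\cdot z_h=\pm1$.

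If the sign is negative, then $\one_T+\one_{T'}$ is a positive form vanishing on $A_0$, which is impossible. If it is positive, then $u-\one_T+\one_{T'}$ is a positive form that vanishes on $a$ and agrees with $u$ on $A_0$. So it vanishes on $b_{g(a)}$ too, contrary to Lemma \ref{key}(b). Hence $A_0=A$.

{\it Next we encode the generators in a digraph.} Every $\cH_u$ is now a cycle. So $\cG_0=\cG$, and each variable occurs in exactly two generators. After changing signs of generators, we may assume that all $\lambda_g>0$. Then each $t_a$ divides $t^{p^+}$ for one $p\in\cG$ and $t^{s^-}$ for another $s\in\cG$. Regard $a$ as an arc from $p$ to $s$.

This gives a loopless digraph $\Sigma$ on $\cG$ with all in-degrees and out-degrees at least $2$. It is connected, since each component yields a relation and $\kappa=1$. Its circulations are exactly the linear forms. By Lemma \ref{key}(b),
\begin{equation}\label{hit}
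\mbox{every directed cycle of $\Sigma$ uses the arc $a$ or the vertex $g(a)$.}
\end{equation}
Let $u\in\cU$ vanish on $b_{g(a)}$, so that $u(a)=1$. This shows that $a$ is not incident with $g(a)$. If $a'$ were an arc parallel to $a$, then $u(a')=0$, because $t_at_{a'}$ would divide a monomial of a generator. The positive form $u-\one_{\{a\}}+\one_{\{a'\}}$ would then vanish on $a$ and $b_{g(a)}$. So $\Sigma$ has no parallel arcs.

{\it Finally we determine $\Sigma$.} Let $a=(p,s)$ and $g=g(a)$. By (\ref{hit}), deleting $a$ and $g$ leaves an acyclic digraph, which has a source and a sink. The source has at least two entering arcs in $\Sigma$, and at most one of them comes from $g$. So the source is $s$. Likewise the sink is $p$. In terms of in-neighbours and out-neighbours, every arc $(p,s)$ thus has a third vertex $g$ with
\[
N^-(s)=\{p,g\},\qquad N^+(p)=\{s,g\}.
\]
Apply this in turn to the arcs $(p,g)$, $(g,s)$, $(s,g)$ and $(g,p)$. We get
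\[
N^-(g)=\{p,s\},\quad N^+(g)=\{p,s\},\quad N^+(s)=\{p,g\},\quad N^-(p)=\{s,g\}.
\]
Hence $\Sigma$ consists of three vertices, say $1,2,3$, and all six arcs between them. Up to sign, the three generators are the maximal minors of
\[
\begin{pmatrix}t_{12}&t_{23}&t_{31}\\ t_{21}&t_{32}&t_{13}\end{pmatrix}.
\]
Therefore $S$ is the prism.
\QED

\begin{Theorem}\label{main}
A compressed semigroup is a complete intersection if and only if none of its minors is isomorphic to the prism or to the cube.
\end{Theorem}
\proof
$\Rightarrow$) This follows from Lemma \ref{minors}(c).

$\Leftarrow$) If the semigroup is not a complete intersection, take a minor of least rank that is not one. By Lemma \ref{prism}, this minor is the prism or the cube.
\QED

A family $A$ of nonzero vectors is {\it unimodular\/} if every maximal linearly independent subfamily generates the group $\mathbb ZA$. The nonzero columns of a totally unimodular matrix form such a family.

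\begin{Corollary}\label{unimod}
Let $A$ be a unimodular family that spans a pointed cone, and let $S=\mathbb NA$. Then $S$ is compressed, and the following are equivalent:
\begin{itemize}
\item[i)] $S$ is a complete intersection.
\item[ii)] $k[S_F]$ is Gorenstein for every face $F$, including the whole cone.
\item[iii)] The prism is not a minor of $S$.
\end{itemize}
\end{Corollary}
\proof
By Carath\'eodory's theorem, $S$ consists of all points of $\mathbb ZA$ in the cone. If $u(a)\ne0$, then $a$ and a basis of the facet of $u$ chosen from $A$ generate $\mathbb ZA$, so $u(a)=1$. Thus $S$ is compressed.

i) $\Rightarrow$ ii) follows from Lemma \ref{minors}(c).

ii) $\Rightarrow$ iii) The ring of a minor $S_{F'}/F$, with Laurent variables adjoined, is a localization of $k[S_{F'}]$. The ring of the prism is not Gorenstein \cite[Section 7.3]{BH}.

iii) $\Rightarrow$ i) Unimodularity passes to subfamilies and to quotients by faces. The Hilbert basis of the cube is not unimodular, since four alternate vertices generate a subgroup of index $2$. So the cube is not a minor of $S$, and Theorem \ref{main} applies.
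\QED

\section{Oriented graphs and theta minors}\label{Orient}

In this section we translate Corollary \ref{unimod} into the language of graphs. Digraphs may have parallel edges, and ``connected'' refers to the underlying graph.

Let $\cP$ be a partition of $V(D)$ into connected sets. We write $D/\cP$ for the digraph obtained by contracting each part and discarding loops. We call $\cP$ {\it acyclic\/} if $D/\cP$ has no directed cycle. The strong components form an acyclic partition, whose quotient we denote by $D^*$. A set $W\subset V(D)$ is {\it convex\/} if every directed walk with both ends in $W$ stays in $W$, and $D[W]$ is the subgraph it induces.

An edge of an acyclic digraph is {\it transitive\/} if another directed path leads from its tail to its head. Deleting such edges one at a time produces the {\it transitive reduction}. An {\it alternating $K_{2,m}$\/} is an orientation of $K_{2,m}$ in which each vertex on the side of size $m$ is a source or a sink.

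\begin{Definition}\rm
We say that $D$ has a {\it theta minor\/} if there are a connected convex set $W$ and an acyclic partition $\cP$ of $D[W]$ such that the transitive reduction of $D[W]/\cP$ is an alternating $K_{2,3}$.
\end{Definition}

Similar contractions, with complete bipartite digraphs as obstructions, appear in the study of odd dijoins in \cite{HSW}. We shall use four elementary facts.
\begin{description}
\item{\rm (1)} The binomials of the cycles generate $P_D$ \cite{Ring}. In particular, the edge subring of an alternating $K_{2,m}$ is the ring $R_m$ defined by the maximal minors of a generic $2\times m$ matrix.
\item{\rm (2)} If $D$ is acyclic, then the $v_e$ form a unimodular family spanning a pointed cone. The Hilbert basis of $S_D$ is given by the edges of the transitive reduction.
\item{\rm (3)} If $\cP$ is an acyclic partition, then inverting the edges inside its parts turns $k[D]$ into a Laurent polynomial ring over $k[D/\cP]$. For the partition into strong components these edges are already invertible.
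\item{\rm (4)} If $D$ is acyclic, the faces of $S_D$ are generated by the edges inside the parts of acyclic partitions. Indeed, a face is cut out by a function on $V(D)$ that does not decrease along edges, and the components of its level sets form an acyclic partition. Conversely, a topological order of $D/\cP$ gives such a function.
\end{description}

\begin{Lemma}\label{theta}
The prism is a minor of $S_{D^*}$ if and only if $D$ has a theta minor.
\end{Lemma}
\proof
A convex set is a union of strong components, and an acyclic partition does not split a strong component. So we may assume $D=D^*$. The parts of an acyclic partition are convex, and every connected convex set is a part of one. By (4), the minors of $S_D$ are direct sums of semigroups $S_{D[W]/\cP}$, with $W$ connected and convex and $\cP$ acyclic, and each such semigroup is itself a minor. The prism is not a nontrivial direct sum. So it is enough to determine the connected acyclic digraphs whose semigroup is the prism.

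Such a digraph has five vertices. By (2), its transitive reduction has six edges. The reduction has no triangles or parallel edges, so its underlying graph is $K_{2,3}$. Suppose that one of the three paths of length two between the vertices of degree three is directed. Since there are no transitive edges or directed cycles, all three are then directed the same way. This gives the complete intersection $(t_1t_2-t_3t_4,\ t_3t_4-t_5t_6)$, which is not the prism. Hence the reduction is an alternating $K_{2,3}$. The converse follows from (1) and (2).
\QED

\begin{Definition}\rm
A {\it reduction step\/} on an acyclic digraph is one of the following operations: deleting a bridge; deleting a transitive edge; or contracting one edge of a minimal edge cut formed by two edges that cross it in opposite directions.
\end{Definition}

\begin{Lemma}\label{steps}
A reduction step preserves acyclicity and the number $\kappa(S_D)$. If $D$ is acyclic, has an edge and satisfies $\kappa(S_D)=0$, then some reduction step applies to $D$.
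\end{Lemma}
\proof
A bridge is a free variable, and a transitive edge is a redundant generator of $S_D$. Now let $\{e,f\}$ be a cut as in the definition. A cycle through one of these edges passes through the other, and traverses both forwards or both backwards. So the cycles of $D$ correspond bijectively to those of $D/e$, and $D/e$ is acyclic. By (1), substituting $t_et_f$ for $t_f$ takes generators of $P_{D/e}$ to generators of $P_D$. Setting $t_e=1$ goes in the other direction. The heights agree, so $\kappa$ is unchanged.

For the last assertion, suppose that $D$ has no bridges or transitive edges. Then it has a cycle, and its edges form the Hilbert basis. Proposition \ref{series} gives a function on $V(D)$ that increases by $1$ along one edge, decreases by $1$ along another, and is constant along the rest. As there are no bridges, these two edges form a minimal cut and cross it in opposite directions.
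\QED

\begin{Theorem}\label{single}
For an oriented graph $D$ the following are equivalent:
\begin{itemize}
\item[i)] $P_D$ is a binomial complete intersection.
\item[ii)] $P_D$ is a complete intersection.
\item[iii)] $k[D[W]]$ is Gorenstein for every connected convex set $W$.
\item[iv)] $D$ has no theta minor.
\item[v)] Some (equivalently, every) maximal sequence of reduction steps takes $D^*$ to a digraph without edges.
\end{itemize}
\end{Theorem}
\proof
We use the following theorem from \cite[Section 5]{CTV}. Given a lattice in $\mathbb Z^q$, project it away from all coordinates on which one of its nonnegative vectors is nonzero. Then its lattice ideal is a binomial complete intersection if and only if the ideal of the projected lattice is a complete intersection. For the lattice of cycles of $D$, the projection is the lattice of cycles of $D^*$. Thus i) is equivalent to $\kappa(S_{D^*})=0$.

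This condition is equivalent to iv) by Corollary \ref{unimod} and Lemma \ref{theta}, and to v) by Lemma \ref{steps}. Clearly i) implies ii). If ii) holds, then $k[D^*]$ is locally a complete intersection by (3), so $\kappa(S_{D^*})=0$.

Next suppose $\kappa(S_{D^*})=0$. For $W$ connected and convex, $S_{D[W]^*}$ is a face of $S_{D^*}$, hence a complete intersection. By (3), $k[D[W]]$ is Gorenstein, which proves iii). Finally, iii) implies iv) by (3), because $R_3$ is not Gorenstein.
\QED

Condition v) can be tested in polynomial time, since each step removes an edge. In condition iii) it is not enough to take $W=V(D)$. For example, $K_{3,3}$ oriented from one side to the other has a Gorenstein edge subring, but deleting a vertex leaves an alternating $K_{2,3}$.

\section{$\CIO$ graphs and weaker properties of edge subrings}\label{All}

The last example shows that the Gorenstein property does not pass to convex subgraphs. It does pass to localizations. In this section we show that, when the orientation may be chosen, an obstruction can be produced by contraction alone.

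Two disjoint vertex sets of a graph $G$ are {\it adjacent\/} if an edge joins them. A {\it theta quintuple\/} consists of five disjoint nonempty connected sets $X_1,X_2,Y_1,Y_2,Z$ such that each of $Y_1,Y_2,Z$ is adjacent to both $X_1$ and $X_2$, while $X_1$ is not adjacent to $X_2$ and $Y_1$ is not adjacent to $Y_2$. Such a quintuple exists exactly when $G$ has as an induced minor $K_{2,3}$, the wheel $W_4$ with four spokes, or $W_4$ minus a spoke.

\begin{Lemma}\label{contract}
If $G$ has a theta quintuple, then it has an acyclic orientation $D$ with an acyclic partition $\cP$ such that $k[D/\cP]\cong R_m$ for some $m\ge3$.
\end{Lemma}
\proof
The components of $G$ that miss the quintuple can be oriented acyclically and taken as parts of $\cP$. So assume that $G$ is connected, and choose a quintuple whose union is maximal. Let $B$ be a component of the complement of this union. By maximality, $B$ is not adjacent to $Z$; it is adjacent to both or neither of $X_1,X_2$; and it is adjacent to both or neither of $Y_1,Y_2$. We arrange the parts of $\cP$ in three layers.

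Case (1): every $B$ is adjacent to $X_1$ and $X_2$. The bottom layer consists of $Z$ and the sets $B$, the middle layer of $X_1,X_2$, and the top layer of $Y_1,Y_2$.

Case (2): some $B$ is adjacent only to $Y_1$ and $Y_2$. The bottom layer has a single part, the union of $X_1$, $Z$ and all sets $B$ adjacent to $X_1$. The middle layer consists of $Y_1,Y_2$, and the top layer of $X_2$ and the remaining sets $B$.

In both cases the parts within a layer are pairwise nonadjacent. The two outer layers are nonempty and contain $m\ge3$ parts in total, each adjacent to both middle parts. Orient the edges between parts upwards, and orient each part acyclically. In $D/\cP$ the edges from bottom to top are transitive, so the transitive reduction is an alternating $K_{2,m}$.
\QED

The next lemma uses the \'etale cohomology argument of Bruns and Schw\"anzl \cite{BS}. We include it because we need it for an arbitrary embedding.

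\begin{Lemma}\label{etale}
Let $k$ be algebraically closed, and let $Y\subset\mathbb A^N$ be a closed subvariety isomorphic to ${\rm Spec}\,R_m$, with $m\ge3$. Then $Y$ is not the zero set of $c=N-(m+1)$ polynomials.
\end{Lemma}
\proof
We use \'etale cohomology with coefficients in $\mathbb Z/\ell$, for a prime $\ell$ invertible in $k$; see \cite{Milne}. Suppose that $c$ polynomials suffice. Then $U=\mathbb A^N\setminus Y$ is a union of $c$ affine open sets, so $H^i(U)=0$ for $i\ge N+c$. By Poincar\'e duality, $H^j_c(U)=0$ for $j\le m+1$, and in particular for $j=4$. The exact sequence $H^3_c(\mathbb A^N)\to H^3_c(Y)\to H^4_c(U)$ gives $H^3_c(Y)=0$.

On the other hand, $Y$ minus its vertex is the complement of the zero section in a line bundle $T$ over $V=\mathbb P^1\times\mathbb P^{m-1}$. This gives an exact sequence
\[
H^2_c(T)\to H^2(V)\to H^3_c(T\setminus V)\cong H^3_c(Y).
\]
The first group has rank $1$ and the second has rank $2$. Hence $H^3_c(Y)\ne0$, a contradiction.
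\QED

\begin{Theorem}\label{allorient}
For a graph $G$ and any field $k$ the following are equivalent:
\begin{itemize}
\item[i)] $G$ is a theta-ring graph.
\item[ii)] $G$ is a $\CIO$ graph.
\item[iii)] $k[G_{\cal O}]$ is Gorenstein for every acyclic orientation ${\cal O}$.
\item[iv)] $P_{G_{\cal O}}$ is a set-theoretic complete intersection for every acyclic orientation ${\cal O}$.
\item[v)] None of $K_{2,3}$, $W_4$ and $W_4$ minus a spoke is an induced minor of $G$.
\end{itemize}
\end{Theorem}
\proof
The equivalence of i) and ii) is the main theorem of \cite{GRVega}. Clearly ii) implies iii) and iv).

v) $\Rightarrow$ ii) Suppose that some orientation does not give a binomial complete intersection. By Theorem \ref{single} it has a theta minor. In an alternating $K_{2,3}$ no directed path joins the two vertices of degree three. Two of the other vertices are both sources or both sinks, so no directed path joins them either. Hence neither pair is joined by a transitive edge, and the five parts form a theta quintuple.

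iii) or iv) $\Rightarrow$ v) Suppose that $G$ has a theta quintuple, and take $D$, $\cP$ and $m\ge3$ from Lemma \ref{contract}. By fact (3) of Section \ref{Orient}, a localization of $k[D]$ is a Laurent polynomial ring over $R_m$. Since $R_m$ is not Gorenstein \cite[Section 7.3]{BH}, condition iii) fails.

Now choose a spanning tree in each part of $\cP$, and set $t_e=1$ for the edges of these trees. As in Lemma \ref{minors}(b), this takes $P_D$ onto the toric ideal of the digraph obtained by contracting the trees, with loops retained. That ideal has the same height as $P_D$, and its quotient ring is $k[D/\cP]\cong R_m$. If $P_D$ were a set-theoretic complete intersection, this ideal would be one too. After passing to the algebraic closure of $k$, this contradicts Lemma \ref{etale}. So iv) fails as well.
\QED

\begin{Remark}\label{limits}\rm
No finite list of forbidden minors exists for all normal semigroups. The cones over rational normal curves of degree at least $3$ have rank $2$ and are not complete intersections, while their proper minors are. Unimodularity cannot be replaced by compressedness in Corollary \ref{unimod}, because every face of the cube gives a Gorenstein ring.

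Two questions are left open. Theorem \ref{main} implies that a compressed semigroup is a complete intersection if its minors of rank at most $4$ are. We do not know whether this holds for every positive normal affine semigroup. Nor do we know whether, for a single orientation, the set-theoretic complete intersection property can be added to the conditions of Theorem \ref{single}.
\end{Remark}

\end{document}
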